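\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restated}{\restatedname}
\newcommand{\restatedname}{}
\newenvironment{rep}[2]{\renewcommand{\restatedname}{#1 \ref{#2}}\begin{restated}}{\end{restated}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cSH}{\mathcal{SH}}
\newcommand{\cSR}{\mathcal{SR}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\dif}{\mathrm{d}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}

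\title[Degree bounds for super coinvariant algebras]{Degree bounds and Hilbert series for super coinvariant algebras of pseudo-reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Total Degree Bounds Conjecture of Swanson and Wallach for every pseudo-reflection group. The proof is type-independent. It shows that the super coinvariant algebra is generated from the classical coinvariant algebra by divided difference operators, one for each reflecting hyperplane.

We then determine the bi-graded Hilbert series and the exact bi-degree support for all the groups $G(m,p,n)$, extending results known for $p=1$. In type $D$ we show that the super coinvariant algebra is the $\det$-twisted permutation representation on the faces of the Coxeter complex, as had been conjectured.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
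\tableofcontents

\section{Introduction}

\subsection{Overview of results}

The coinvariant algebra of the symmetric group ends in degree $\binom n2$, where it is spanned by the Vandermonde determinant. For a general pseudo-reflection group $G$, the same role is played by a product $\Delta_G$ of linear forms. Swanson and Wallach \cite{SW2} asked how far the coinvariant algebra extends once polynomials are replaced by differential forms. They found the top total degree for $G(m,p,n)$ with $p\ne m$ or $p=1$, and the bi-degree support for $G(m,1,n)$. We prove the following.

\begin{enumerate}
\item For every pseudo-reflection group, the top total degree is $\deg\Delta_G$ and the top component is $\det$-isotypic (Theorem~\ref{thm:total}). This is \cite[Conj.~1.16]{SW2}.
\item The bi-graded Hilbert series (Theorem~\ref{thm:hilb}) and the bi-degree support (Theorem~\ref{thm:bideg}) have explicit formulas for all $G(m,p,n)$ with $p>1$.
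\item In type $D$, the support is governed by the exponents (Corollary~\ref{cor:D}) and the module structure by the Coxeter complex (Theorem~\ref{thm:faces}).
\end{enumerate}

The first result rests on a uniform operator theorem (Theorem~\ref{thm:nabla}). The others rest on a filtration whose quotients have explicit free resolutions.

\subsection{Super coinvariant algebras}

Let $G$ be a finite group of unitary transformations of $V=\bC^n$ generated by pseudo-reflections. Let $\Omega=\bC[x_1,\dots,x_n,\theta_1,\dots,\theta_n]$ be the algebra of polynomial differential forms on $V$, where $\theta_i=\dif x_i$. The \emph{super coinvariant algebra} is $\cSR_G=\Omega/\cJ_G$, where $\cJ_G$ is generated by the invariant forms without constant term. The space of \emph{super harmonics} $\cSH_G=\cJ_G^\perp$ is isomorphic to $\cSR_G$ as a bi-graded $G$-module. A superscript $(i,k)$ indicates $x$-degree $i$ and $\theta$-degree $k$, and $i+k$ is the \emph{total degree}. A single superscript is the $\theta$-degree. We work over $\bC$; the subfields allowed in \cite{SW2} are covered by extension of scalars.

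The groups $G(m,1,n)$ are by now well understood. For symmetric groups, Rhoades--Wilson \cite{RW} found the Hilbert series and proved the operator conjecture of \cite{SW2}. Angarone--Commins--Karn--Murai--Rhoades \cite{ACKMR} established a monomial basis, and Murai--Rhoades--Wilson \cite{MRW} found the bi-graded character. Type $B$ was treated by Bhattacharya \cite{Bh}, and general $G(m,1,n)$ by Bhattacharya--Rhoades \cite{BR} and Bhattacharya--Corteel--Jiang--Lentfer--Rhoades \cite{BCJLR}. The operator conjecture does not extend to $p>1$; it already fails for $\fD_4=G(2,2,4)$ \cite[Rem.~1.8]{SW2}. To our knowledge, neither the Hilbert series nor the bi-degree support was known for $p>1$ in general rank.

\subsection{Total degree bound results}

For a reflecting hyperplane $H=\ker\alpha_H$, let $G_H$ be its pointwise stabilizer and put $e_H=|G_H|$. Then $\Delta_G=\prod_H\alpha_H^{e_H-1}$.

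\begin{theorem}\label{thm:total}
Let $G$ be any pseudo-reflection group. Then $\cSH_G$ is non-zero in total degree $d$ if and only if $0\le d\le\deg\Delta_G$. If $G_1,\dots,G_c$ are the irreducible factors of $G$, the component of total degree $\deg\Delta_G$ has basis
\begin{equation}\label{eq:top}
\{\omega_1\cdots\omega_c:\omega_j\in\{\Delta_{G_j},\dif\Delta_{G_j}\}\}.
\end{equation}
In particular, it is $\det$-isotypic.
\end{theorem}

Let $\pi_H$ denote averaging over $G_H$, and define
\[ \nabla_H\omega=\frac{\dif\alpha_H}{\alpha_H}\,(\omega-\pi_H\omega)\qquad(\omega\in\Omega). \]
Operators of this kind are the summands in the deformed de Rham differential of Dunkl--Opdam \cite{DO}. We use them one at a time.

\begin{theorem}\label{thm:nabla}
Let $G$ be any pseudo-reflection group. Each $\nabla_H$ acts on $\cSR_G$, and for $k\ge1$,
\begin{equation}\label{eq:nabla}
\cSR_G^{i,k}=\sum_H\nabla_H\,\cSR_G^{i+1,k-1}.
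\end{equation}
\end{theorem}

\subsection{Hilbert series results}

Consider $G=G(m,p,n)$ with $p>1$ and $n\ge2$. Put $s=m/p$ and $Q=q^m$. For a function $F(t)$ and $r\ge0$, define the $q$-difference
\[ \sD_rF=\sum_{j=0}^r(-1)^{r-j}Q^{-\binom{j+1}2-(j+1)(r-j)}\binom rj_{\!Q}F(Q^{j+1}), \]
where $\binom rj_Q$ is the Gaussian binomial coefficient, and let $\sD_{-1}=0$. Set
\[ u_{a,b}(t)=\frac{q^b-q^at}{1-q},\qquad \Pi=u_{0,s+1}^n+nq^su_{0,s+1}^{n-1}. \]
Hilbert series are taken with respect to $x$-degree.

\begin{theorem}\label{thm:hilb}
Let $G=G(m,p,n)$ with $p>1$ and $n\ge2$. For $0\le k\le n$,
\begin{equation}\label{eq:hilb}
\begin{split}
q^k\Hilb(\cSR_G^k;q)={}&\sD_{n-k}\big(u_{0,1}^n-\Pi\big)\\
&+\sD_{n-k-1}\Big(\frac{u_{s,s+1}^n-\Pi}{t}+\frac{u_{s+1,s+1}^n-u_{s,s+1}^n}{t^2}\Big).
\end{split}
\end{equation}
\end{theorem}

The proof also gives the bi-graded character; see \eqref{eq:char}. At $q=1$, the operator $\sD_r$ becomes the ordinary difference
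\[ \delta^rX=\sum_{j=0}^r(-1)^{r-j}\binom rjX_{j+1},\qquad\delta^{-1}=0, \]
of a sequence $X_1,X_2,\dots$. With $\Pi_j=(mj-s-1)^n+n(mj-s-1)^{n-1}$, we obtain
\[ \dim\cSR_G^k=\delta^{n-k}\big((mj-1)^n-\Pi_j\big)+\delta^{n-k-1}\big((mj)^n-\Pi_j\big). \]

\begin{example}
For $k=0,1,\dots$, these dimensions are
\begin{align*}
G(4,2,4)&:\quad 3072,\ 7104,\ 5408,\ 1451,\ 76,\\
G(4,4,4)&:\quad 1536,\ 3072,\ 1920,\ 416,\ 33,\\
G(2,2,5)&:\quad 1920,\ 4800,\ 4160,\ 1440,\ 162,\ 1,
\end{align*}
in agreement with the computer calculations in \cite[Table~2]{SW2}.
\end{example}

\subsection{Bi-degree bound results}

For $0\le k\le n$, let $\gamma_k$ be the largest of those numbers below whose side condition holds:
\begin{equation}\label{eq:gamma}
\begin{array}{ll}
0&\text{if }k<n,\\
n-m(n-k)&\text{if }0<k<n,\\
(k-1)m-(n-1)s&\text{if }k\ge1\text{ and }s\ge2,\\
(2k-n-2)m-n+4&\text{if }k\ge2\text{ and }s=1.
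\end{array}
\end{equation}

\begin{theorem}\label{thm:bideg}
Let $G=G(m,p,n)$ with $p>1$ and $n\ge2$. Then $\cSH_G^{i,k}\ne0$ if and only if $i\ge0$, $0\le k\le n$, and
\begin{equation}\label{eq:bideg}
i+k+m\binom k2\le m\binom n2+n(s-1)+\gamma_k.
\end{equation}
\end{theorem}

For $p=1$ the same inequality holds with $\gamma_k=0$, by \cite[Thm.~1.12]{SW2}. The support is therefore known for the whole infinite family. The type $D$ case answers a question left open in \cite[Rem.~1.13]{SW2}.

\begin{corollary}\label{cor:D}
Let $G=\fD_n$ with $n\ge2$, and let $e_1\le\dots\le e_n$ be its exponents. For $0\le k\le n$, the top $x$-degree of $\cSH_G^k$ is
\begin{equation}\label{eq:exponents}
\deg\Delta_G-e_1-\dots-e_k,
\end{equation}
and the component in this degree is $\det$-isotypic.
\end{corollary}

\begin{remark}
We do not determine the bi-degree support of the exceptional groups. Among irreducible real groups, the bound \eqref{eq:exponents} now holds in types $A$, $B$, $D$ and $I_2(m)$, and it was checked by computer for $H_3$ and $F_4$ in \cite{SW2}. We expect it to hold for $H_4$, $E_6$, $E_7$ and $E_8$, but we have not proved this.
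\end{remark}

\subsection{The type $D$ Coxeter complex}

Rhoades--Wilson \cite{RW} observed from data that in classical types $\dim\cSR_G^k$ appears to count the faces of codimension $k$ in the reflection arrangement. Murai--Rhoades--Wilson \cite[Conj.~7.1]{MRW} conjectured that, for every Weyl group, $\cSR_G^k$ surjects onto the $\det$-twisted permutation representation on these faces. The two modules are isomorphic in types $A$ and $B$ \cite{MRW,BR}, but not in type $F_4$. An isomorphism in type $D$ is recorded as a conjecture in \cite[\S1]{BR}.

\begin{theorem}\label{thm:faces}
Let $n\ge2$, and let $\cF^D_\ell$ be the set of $\ell$-dimensional faces of the reflection arrangement of $\fD_n$ in $\mathbb R^n$. For $0\le k\le n$,
\begin{equation}\label{eq:faces}
\cSR_{\fD_n}^k\cong\bC[\cF^D_{n-k}]\otimes\det
\end{equation}
as $\fD_n$-modules.
\end{theorem}

\subsection{Paper organization}

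Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:total} proves Theorems~\ref{thm:nabla} and~\ref{thm:total}; the later sections do not depend on it. Section~\ref{sec:boxes} resolves a family of monomial modules, and Section~\ref{sec:hilb} assembles $\cSR_{G(m,p,n)}$ from them. Sections~\ref{sec:bideg} and~\ref{sec:faces} deduce the bi-degree bounds and the type $D$ isomorphism.

\section{Background}\label{sec:background}

\subsection{Harmonics and invariants}

See \cite[\S\S1--2]{SW2} for details on this subsection. We give $\Omega$ the Hermitian form in which the monomials $x^\alpha\theta_I$ are orthogonal of squared norm $\alpha!$. It is invariant under unitary changes of coordinates. If a bi-homogeneous operator preserves $\cJ_G$, then its adjoint preserves $\cSH_G$. Hence $\cSH_G$ is stable under the $\partial_{x_i}$ and under
\[ \iota=\dif^\dagger=\sum_ix_i\partial_{\theta_i}. \]
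Here $\partial_{\theta_i}$ is the interior product, so $\iota$ is an anti-derivation.

Let $f_1,\dots,f_n$ be basic invariants. By Solomon's theorem \cite{Sol}, $\cJ_G$ is generated by the $f_i$ and the $\dif f_i$. Moreover, $\dif f_1\cdots\dif f_n$ is a non-zero multiple of $\Delta_G\theta_1\cdots\theta_n$. By Steinberg's theorem \cite{St}, $\cSH_G^0$ is spanned by the partial derivatives of $\Delta_G$ of all orders.

Suppose that $V^G=0$ and that $e_1^*,\dots,e_n^*$ are the co-exponents, which are the exponents when $G$ is real. By \cite[Thm.~5.7]{SW1}, the $\det$-isotypic part of $\cSH_G$ has a basis indexed by the subsets $I\subset[n]$. The element indexed by $I$ has bi-degree $(\deg\Delta_G-\sum_{i\in I}e_i^*,\,|I|)$. The basis may be chosen to contain $\Delta_G$ and $\dif\Delta_G$.

For $G(m,p,n)$ with $s=m/p$, basic invariants are $\sum_ix_i^{mj}$ for $1\le j<n$ together with $(x_1\cdots x_n)^s$, and $\deg\Delta_G=m\binom n2+n(s-1)$.

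\subsection{Acyclicity}

We use the following form of the acyclicity lemma of Peskine--Szpiro; see \cite[Lemma~20.11]{Eis}.

\begin{lemma}\label{lem:PS}
Let $0\to F_k\to\dots\to F_0$ be a complex of finitely generated free modules over a polynomial ring. If it is exact in positive degrees after localizing at each prime of height less than $k$, then it is exact in positive degrees.
\end{lemma}

\section{Total degree bounds for all pseudo-reflection groups}\label{sec:total}

Whenever a single hyperplane $H$ is under discussion, we choose orthonormal coordinates with $\alpha_H=x_1$. Then $G_H$ multiplies $x_1$ and $\theta_1$ by $e_H$th roots of unity and fixes the other variables.

\begin{lemma}\label{lem:nabla}
The operator $\nabla_H$ maps $\Omega^{i+1,k-1}$ to $\Omega^{i,k}$ and preserves $\cJ_G$. For every $\omega\in\Omega$, the form $\nabla_H^\dagger\omega$ does not involve $\theta_1$. If $\nabla_H^\dagger\omega=0$, then $x_1^{e_H-1}$ divides $\partial_{\theta_1}\omega$.
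\end{lemma}

\begin{proof}
Let $\mu$ be a monomial involving neither $x_1$ nor $\theta_1$. If $e_H\nmid a$, then $\nabla_H(x_1^a\mu)=x_1^{a-1}\theta_1\mu$. All other monomials are sent to $0$. Therefore
\[ \nabla_H^\dagger(x_1^{a-1}\theta_1\mu)=\tfrac1a\,x_1^a\mu\qquad(e_H\nmid a), \]
and $\nabla_H^\dagger$ kills all other monomials. If $\nabla_H^\dagger\omega=0$, then $\partial_{\theta_1}\omega$ involves only powers $x_1^{a-1}$ with $a$ a positive multiple of $e_H$. Finally, $\nabla_H(\phi\omega)=(-1)^j\phi\nabla_H\omega$ for each $G$-invariant $j$-form $\phi$, so $\nabla_H$ preserves $\cJ_G$.
\end{proof}

The divisibility argument in the next proof is the one that Solomon \cite{Sol} applied to invariant forms.

\begin{lemma}\label{lem:injective}
If $k\ge1$ and $\omega\in\cSH_G^k$ satisfies $\nabla_H^\dagger\omega=0$ for all $H$, then $\omega=0$.
\end{lemma}

\begin{proof}
Since $\dif f_1\cdots\dif f_n\ne0$, we may write $\omega=\sum_{|I|=k}g_I\,\dif f_I$ with rational functions $g_I$, where $\dif f_I=\prod_{i\in I}\dif f_i$. Up to a non-zero scalar,
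\begin{equation}\label{eq:cramer}
\omega\,\dif f_{[n]\setminus I}=g_I\Delta_G\,\theta_1\cdots\theta_n.
\end{equation}

Fix $H$. The forms $\phi$ for which $x_1^{e_H-1}$ divides $\partial_{\theta_1}\phi$ make up a subalgebra of $\Omega$. It contains $\omega$ by Lemma~\ref{lem:nabla}. It contains each $\dif f_i$ because $f_i$ involves $x_1$ only through $x_1^{e_H}$. Hence the left side of \eqref{eq:cramer} is divisible by $\alpha_H^{e_H-1}$.

This holds for all $H$, so the left side is divisible by $\Delta_G$ and every $g_I$ is a polynomial. As $k\ge1$, we conclude that $\omega\in\cJ_G\cap\cJ_G^\perp=0$.
\end{proof}

\begin{rep}{Theorem}{thm:nabla}
For any pseudo-reflection group, each $\nabla_H$ acts on $\cSR_G$, and \eqref{eq:nabla} holds for $k\ge1$.
\end{rep}

\begin{proof}
The action is given by Lemma~\ref{lem:nabla}. By Lemma~\ref{lem:injective}, the subspace $\cJ_G^{i,k}+\sum_H\nabla_H\Omega^{i+1,k-1}$ has zero orthogonal complement in $\Omega^{i,k}$.
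\end{proof}

To identify the top component we need one more fact, about $1$-forms.

\begin{lemma}\label{lem:oneforms}
If $G$ is irreducible and $N=\deg\Delta_G$, then $\cSH_G^{N-1,1}=\bC\,\dif\Delta_G$.
\end{lemma}

\begin{proof}
Let $\omega\in\cSH_G^{N-1,1}$. Its coefficients are harmonic of degree $N-1$, so Steinberg's theorem gives $\omega=\sum_j(\partial_{v_j}\Delta_G)\theta_j$ for some $v_j\in V$. Put $\xi=\sum_jx_j\partial_{v_j}$. Then
\[ \xi\Delta_G=\iota\omega\in\cSH_G^{N,0}=\bC\Delta_G, \]
so $\sum_H(e_H-1)\xi(\alpha_H)/\alpha_H$ is constant. Thus each $\alpha_H$ is an eigenvector of $\xi$ on $V^*$.

Suppose that $H'\ne H$ and that $g\in G_H$ moves $\alpha_{H'}$. Then $g\alpha_{H'}=\alpha_{H'}+c\alpha_H$ with $c\ne0$. This vector is proportional to $\alpha_{gH'}$, so it is also an eigenvector, and $\alpha_H$ and $\alpha_{H'}$ have the same eigenvalue. Consequently the span of the $\alpha_H$ with a given eigenvalue is $G$-stable. By irreducibility, $\xi$ is a scalar on $V^*$, which says that $\omega$ is a multiple of $\dif\Delta_G$.
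\end{proof}

\begin{rep}{Theorem}{thm:total}
For any pseudo-reflection group, $\cSH_G$ is non-zero exactly in total degrees $0,\dots,\deg\Delta_G$, and the top component has the basis \eqref{eq:top}.
\end{rep}

\begin{proof}
Put $N=\deg\Delta_G$. By Steinberg's theorem, $\cSH_G^0$ is non-zero exactly in degrees $0,\dots,N$. The operators $\nabla_H$ preserve total degree, so Theorem~\ref{thm:nabla} and induction on $k$ show that $\cSR_G^{i,k}=0$ for $i+k>N$.

Suppose that $G$ is irreducible, and let $\omega\in\cSH_G^{N-2,2}$. By Lemma~\ref{lem:oneforms}, $\nabla_H^\dagger\omega=c_H\,\dif\Delta_G$ for some scalar $c_H$. The left side does not involve $\theta_1$, whereas $\partial_{x_1}\Delta_G\ne0$. Hence $c_H=0$ for all $H$, and $\omega=0$ by Lemma~\ref{lem:injective}. Theorem~\ref{thm:nabla} now gives $\cSR_G^{N-k,k}=0$ for all $k\ge2$. The top component therefore has basis $\Delta_G,\dif\Delta_G$.

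In general, $V$ is the orthogonal sum of $V^G$ and the reflection representations of the $G_j$. Solomon's generators for $\cJ_G$ show that $\cSH_G=\cSH_{G_1}\otimes\dots\otimes\cSH_{G_c}$, and \eqref{eq:top} follows. These forms transform like $\Delta_G$ because $\dif$ is equivariant.
\end{proof}

\section{Koszul complexes of monomial modules}\label{sec:boxes}

\subsection{Regular modules}

Fix $m,n\ge1$, and put $y_i=x_i^m$ and $\lambda_i=\theta_i/x_i$. The monomial $x^\alpha\lambda_I$ has $\theta$-degree $|I|$ and total degree $|\alpha|$. From now on we write
\[ f_c=\sum_iy_i^c\quad(c\ge1),\qquad\eta_c=\sum_iy_i^c\lambda_i\quad(c\ge0). \]
For $c\ge1$ we have $\dif f_c=mc\,\eta_c$ and $\iota\eta_c=f_c$, while $\iota\eta_0=n$.

Let $Y=\bC[y_1,\dots,y_n]$, and let $\Lambda\subset\Omega$ be the algebra generated by the $y_i$ and the $y_i\lambda_i$. Our modules are finitely generated $\Lambda$-modules, graded by total degree and by $\theta$-degree, with $\theta$-degrees in $\{0,\dots,n\}$. For such a module $M$ and $r\ge0$, set
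\[ M[k,r]=M^k\Big/\Big(\sum_{c=1}^rf_cM^k+\sum_{c=1}^{r+1}\eta_cM^{k-1}\Big). \]
Let $K(M)=K_r^k(M)$ be the complex whose $j$th term is $M^{k-j}\otimes\bC[\zeta_1,\dots,\zeta_{r+1}]_j$ and whose differential is $\sum_c\eta_c\otimes\partial/\partial\zeta_c$. The subscript $j$ denotes polynomial degree, and $\zeta_c$ has total degree $mc$. This is the standard complex for resolving exterior powers of a cokernel; see \cite{Leb} and \cite[\S A2.6]{Eis}.

\begin{definition}
A module $M$ is \emph{$(k,r)$-regular} if $H_j(K(M))=0$ for $j>0$ and $H_0(K(M))$ is a finitely generated free $\bC[f_1,\dots,f_r]$-module.
\end{definition}

\begin{lemma}\label{lem:exact}
Let $0\to M'\to M\to M''\to0$ be exact, with $M''$ $(k,r)$-regular. Then
\[ 0\to M'[k,r]\to M[k,r]\to M''[k,r]\to0 \]
is exact. If $M'$ is also $(k,r)$-regular, so is $M$.
\end{lemma}

\begin{proof}
The functor $K$ is exact. The long exact sequence gives $H_j(K(M'))\cong H_j(K(M))$ for $j>0$, and a short exact sequence of the modules $H_0$. The latter splits over $\bC[f_1,\dots,f_r]$, so it remains exact modulo $f_1,\dots,f_r$.
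\end{proof}

Let $g$ be a graded linear automorphism of $M$ commuting with all $f_c$ and $\eta_c$ for $c\geq1$. Write $\ch$ for the trace of $g$, with $q$ recording total degree, and put
\[ F_M(t)=\sum_i\ch(M^i)(-t)^{n-i}. \]
Let $h_j$ be the complete homogeneous symmetric polynomial, and let $(Q;Q)_r=(1-Q)\cdots(1-Q^r)$.

\begin{lemma}\label{lem:euler}
If $M$ is $(k,r)$-regular, then
\begin{equation}\label{eq:euler}
\ch M[k,r]=(Q;Q)_r\sum_{j\ge0}(-1)^jh_j(Q,\dots,Q^{r+1})\ch M^{k-j}.
\end{equation}
This equals $\sD_rF_M$ if $r=n-k$. It equals $\sD_r(-F_M/t)$ if $r=n-k-1$ and $M^n=0$.
\end{lemma}

\begin{proof}
The sum in \eqref{eq:euler} is the Euler characteristic of $K(M)$, so it equals $\ch H_0(K(M))$. Freeness gives the factor $(Q;Q)_r$. Next, apply the identity
\[ h_{d-r}(t_0,\dots,t_r)=\sum_j\frac{t_j^d}{\prod_{i\ne j}(t_j-t_i)}\qquad(d\ge0) \]
with $t_j=Q^{j+1}$. The $j$th denominator is
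\[ (-1)^jQ^{\binom{j+1}2+(j+1)(r-j)}(Q;Q)_j(Q;Q)_{r-j}. \]
Hence $\sD_r(-t)^{r+j}=(-1)^j(Q;Q)_rh_j(Q,\dots,Q^{r+1})$ for $j\ge-r$, where $h_j=0$ for $j<0$. Both remaining claims follow.
\end{proof}

\subsection{Boxes}

We build modules from the following ones in a single pair of variables $x,\lambda$. For $0\le a\le b\le a+m$, the \emph{lattice}
\[ L(a,b)=x^a\bC[x]\oplus x^b\bC[x]\lambda \]
is stable under multiplication by $y=x^m$ and $y\lambda$. We also use the one-dimensional modules $T_a=\bC x^a$ and $T_a'=\bC x^a\lambda$, on which $y$ and $y\lambda$ act as zero.

\begin{definition}
A \emph{box} is a tensor product of $n$ modules of the forms $L(a,b)$, $T_a$ and $T'_a$, where the $i$th factor is written in the variables $x_i,\lambda_i$.
\end{definition}

For instance, $\Omega=L(0,1)^{\otimes n}$. For $g=1$ we have $F_{L(a,b)^{\otimes n}}=u_{a,b}^n$.

\begin{lemma}\label{lem:box}
Let $M$ be a box with exactly $e$ factors of the form $T_a$. If $r=n-k-e\ge0$, then $M$ is $(k,r)$-regular.
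\end{lemma}

\begin{proof}
Deleting a factor $T_a$ lowers $n$ and $e$ by one. Deleting a factor $T'_a$ lowers $n$ and $k$ by one. Neither changes $r$, and the complex changes only by a shift of total degree. So we may assume that all factors are lattices and $r=n-k$. We may also assume $k\ge0$, since otherwise the complex is zero.

Sorting exponents modulo $m$ splits $L(a,b)$ into $m$ summands. Each is free over $\bC[y]$, with basis either $x^c,x^c\lambda$ or $x^c,x^cy\lambda$. Thus $M$ is a direct sum of shifted exterior algebras $\bigwedge_YE$. Here $E$ is free over $Y$ of rank $n$, and its $i$th basis element is $\lambda_i$ or $y_i\lambda_i$. It suffices to treat one summand. The $i$th coordinate of $\eta_c\in E$ is then $y_i^c$ or $y_i^{c-1}$, respectively.

Let $Z\subset\operatorname{Spec}Y$ be the locus where the $y_i$ take at most $r$ distinct non-zero values. It is a finite union of linear spaces and has codimension $k$. Away from $Z$, a Vandermonde determinant shows that $\eta_1,\dots,\eta_{r+1}$ are linearly independent. After localizing there, we can write $E=U\oplus U'$, where $U$ has basis $\eta_1,\dots,\eta_{r+1}$ and $U'$ has rank $k-1$. The complex $\bigwedge U\otimes\bC[\zeta]$ is a Koszul complex with homology only in $\bigwedge^0U\otimes1$. The homology of the localized $K(M)$ is therefore $\bigwedge^kU'=0$.

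Now $K(M)$ is a complex of free $Y$-modules of length $k$, so Lemma~\ref{lem:PS} shows that it resolves $H_0=H_0(K(M))$. This module is supported on $Z$ and has projective dimension at most $k$. By the Auslander--Buchsbaum formula, it is zero or Cohen--Macaulay of dimension $r$.

Suppose that a point of $Z$ has distinct non-zero values $v_1,\dots,v_j$ with multiplicities $n_1,\dots,n_j$, where $1\le j\le r$. The sums $\sum_in_iv_i^c$ for $1\le c\le j$ cannot all vanish, again by Vandermonde. So the origin is the only common zero of $f_1,\dots,f_r$ on $Z$. If $H_0\ne0$, these polynomials are a homogeneous system of parameters for it, and hence $H_0$ is finitely generated and free over $\bC[f_1,\dots,f_r]$.
\end{proof}

\section{Hilbert series for $G(m,p,n)$}\label{sec:hilb}

\subsection{A filtration by boxes}

Let $G=G(m,p,n)$ with $p>1$ and $n\ge2$, so that $s+1\le m$. We use the lattices
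\[ A=L(0,s+1)\ \supset\ B=L(s,s+1)\ \supset\ C=L(s+1,s+1). \]
Let $\cE\subset\Omega$ be the ideal generated by $\epsilon=(x_1\cdots x_n)^s$ and $\dif\epsilon=s\epsilon\eta_0$. Since $\epsilon\Omega=B^{\otimes n}$, we have
\begin{equation}\label{eq:J}
\cE=B^{\otimes n}+\eta_0B^{\otimes n},\qquad\cJ_G=\cE+\langle f_c,\eta_c:c\ge1\rangle.
\end{equation}

\begin{definition}
The \emph{pole part} of a monomial $x^\alpha\lambda_I\in\Omega$ is the product of the factors $x_i^{\alpha_i}\lambda_i$ over those $i\in I$ with $\alpha_i\le s$. Let $\cP$ be the span of the monomials whose pole part is $1$ or a single factor $x_i^s\lambda_i$.
\end{definition}

Applying $y_i$, $y_i\lambda_i$ or $\iota$ to a monomial can only delete factors from its pole part. It follows that $\cE\subset\cP\subset\Omega$ are $\Lambda$-modules stable under $\iota$. They are also stable under $G(m,1,n)$, which fixes all $f_c$ and $\eta_c$.

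\begin{lemma}\label{lem:filtration}
The module $\Omega/\cP$ has a finite filtration whose quotients are the following boxes.
\begin{enumerate}
\item[(I)] Every factor is $A$ or $T'_a$ with $1\le a\le s$. We omit $A^{\otimes n}$ and the boxes with $n-1$ factors $A$ and one factor $T'_s$.
\end{enumerate}
The module $\cP/\cE$ has a finite filtration whose quotients are the following boxes.
\begin{enumerate}
\item[(II)] $B^{\otimes(i-1)}\otimes T_a\otimes A^{\otimes(n-i)}$, where $i\in[n]$ and $0\le a<s$.
\item[(III)] Position $j$ holds $T'_s$ and position $i\ne j$ holds $T_a$, where $0\le a\le s$ if $i<j$, and $0\le a<s$ if $i>j$. Any other position $h$ holds $A$ if $h>i$, holds $B$ if $j<h<i$, and holds $C$ if $h<\min(i,j)$.
\end{enumerate}
Moreover, multiplication by $\eta_0$ induces a $G(m,1,n)$-equivariant bijection $B^{\otimes n}/C^{\otimes n}\to\cE/B^{\otimes n}$.
\end{lemma}

\begin{proof}
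Filter $\Omega/\cP$ by the number of factors in the pole part. Each quotient is a direct sum of boxes, one for each pole part. This gives (I).

For $0\le j\le n$, let $\cP_j$ be spanned by the monomials with pole part $1$ or $x_i^s\lambda_i$ for some $i>j$. Then $\cP_0=\cP$, $\cP_n=A^{\otimes n}$, and
\[ \cP_{j-1}/\cP_j=A^{\otimes(j-1)}\otimes T'_s\otimes A^{\otimes(n-j)}. \]
For a monomial $\mu=x^\alpha\lambda_I\in B^{\otimes n}$ we have
\begin{equation}\label{eq:residue}
\eta_0\mu\equiv\sum_{i:\,\alpha_i=s}\lambda_i\mu\pmod{B^{\otimes n}}.
\end{equation}
The term $\lambda_i\mu$ is non-zero and has pole part $x_i^s\lambda_i$, so it determines both $i$ and $\mu$. There is thus no cancellation when \eqref{eq:residue} is summed over different $\mu$. This proves the last assertion, and it shows that
\[ \cE\cap\cP_j=B^{\otimes n}+\eta_0\big(C^{\otimes j}\otimes B^{\otimes(n-j)}\big). \]
In particular $\cE\cap\cP_n=B^{\otimes n}$. The filtration of $\cP/\cE$ by the images of the $\cP_j$ therefore has quotients
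\[ \frac{A^{\otimes n}}{B^{\otimes n}}\qquad\text{and}\qquad
\frac{A^{\otimes(j-1)}\otimes T'_s\otimes A^{\otimes(n-j)}}{C^{\otimes(j-1)}\otimes T'_s\otimes B^{\otimes(n-j)}}\quad(j\in[n]). \]
In each of these, pass from the numerator to the denominator one position at a time, from left to right. Since $L(a,s+1)/L(a+1,s+1)=T_a$ for $0\le a\le s$, the resulting quotients are (II) and (III).
\end{proof}

\subsection{Redundant relations}

The next lemma reduces the generators in \eqref{eq:J} to those seen by the Koszul complexes.

\begin{lemma}\label{lem:redundant}
Let $0\le k\le n$ and $\ell=n-k$. Then $\cSR_G^k=(\Omega/\cE)[k,\ell]$. If $\ell\ge1$, then $(\cP/\cE)[k,\ell]=(\cP/\cE)[k,\ell-1]$.
\end{lemma}

\begin{proof}
Let $\mu=x^\alpha\lambda_I\in\Omega$ with $|I|=k-1$, and write
\[ \chi(t)=\prod_{i\notin I}(t-y_i)=\sum_{c=0}^{\ell+1}g_ct^c,\qquad g_c\in Y,\quad g_{\ell+1}=1. \]
For each $i$, either $\chi(y_i)=0$ or $\lambda_i\mu=0$. Hence, for all $j\ge0$,
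\begin{equation}\label{eq:key}
\sum_{c=0}^{\ell+1}g_c\,\eta_{c+j}\,\mu=\sum_iy_i^j\chi(y_i)\lambda_i\mu=0.
\end{equation}
Taking $j\ge1$ and using induction gives
\begin{equation}\label{eq:red1}
\eta_j\Omega^{k-1}\subset\sum_{c=1}^{\ell+1}\eta_c\Omega^{k-1}\qquad(j\ge1).
\end{equation}
This is also trivially true for $k=n+1$. For $\nu\in\Omega^k$ we can thus write $\eta_j\nu=\sum_{c=1}^\ell\eta_c\nu_c$ with $\nu_c\in\Omega^k$. Applying $\iota$ yields
\begin{equation}\label{eq:iota}
f_j\nu=\eta_j\,\iota\nu+\sum_c(f_c\nu_c-\eta_c\,\iota\nu_c).
\end{equation}
The first assertion follows from \eqref{eq:J}, \eqref{eq:red1} and \eqref{eq:iota}.

Now suppose that $\mu\in\cP$. We claim that $g_0\eta_0\mu\in\cE$, where $g_0=\pm\prod_{i\notin I}y_i$. If $\mu$ has pole part $1$, then $g_0\mu\in B^{\otimes n}$ and the claim is clear. Otherwise $\mu$ has pole part $x_h^s\lambda_h$. For each $i\notin I$, write $g_0\lambda_i\mu=\lambda_h\mu_i$ with $\mu_i$ a signed monomial not involving $\lambda_h$. In $\mu_i$ the exponent of $x_h$ is $s$, and all other exponents exceed $s$ because $m>s$. So $\mu_i\in B^{\otimes n}$, and \eqref{eq:residue} gives $\lambda_h\mu_i\equiv\eta_0\mu_i$ modulo $B^{\otimes n}$. Thus $\lambda_h\mu_i\in\cE$, and summing over $i$ proves the claim.

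The case $j=0$ of \eqref{eq:key} now gives
\begin{equation}\label{eq:red2}
\eta_{\ell+1}\cP^{k-1}\subset\cE+\sum_{c=1}^\ell\eta_c\cP^{k-1}.
\end{equation}
If $\ell\ge1$, we may replace $k$ by $k+1$ to get $\eta_\ell\cP^k\subset\cE+\sum_{c=1}^{\ell-1}\eta_c\cP^k$. Apply $\iota$ as in \eqref{eq:iota}, recalling that it preserves $\cP$ and $\cE$. We obtain
\[ f_\ell\cP^k\subset\cE+\sum_{c=1}^{\ell-1}f_c\cP^k+\sum_{c=1}^\ell\eta_c\cP^{k-1}. \]
Together with \eqref{eq:red2}, this is the second assertion.
\end{proof}

\begin{corollary}\label{cor:sequence}
Let $\ell=n-k$. There is a $G(m,1,n)$-equivariant exact sequence
\[ 0\to(\cP/\cE)[k,\ell-1]\to\cSR_G^k\to(\Omega/\cP)[k,\ell]\to0, \]
in which the first term is read as $0$ when $\ell=0$. Consequently, $\cSR_G^k$ has a filtration whose quotients are $M[k,\ell]$ for the boxes $M$ of type \textup{(I)} and, if $\ell\ge1$, $M[k,\ell-1]$ for the boxes $M$ of types \textup{(II)} and \textup{(III)}.
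\end{corollary}

\begin{proof}
Boxes of type (I) have no factor $T_a$, and those of types (II) and (III) have exactly one. By Lemmas~\ref{lem:exact}, \ref{lem:box} and~\ref{lem:filtration}, $\Omega/\cP$ is $(k,\ell)$-regular, and $\cP/\cE$ is $(k,\ell-1)$-regular when $\ell\ge1$. Also $(\cP/\cE)^n=0$. Apply Lemma~\ref{lem:exact} to $0\to\cP/\cE\to\Omega/\cE\to\Omega/\cP\to0$ with $r=\ell$, and then use Lemma~\ref{lem:redundant}. The filtration comes from Lemma~\ref{lem:exact} as well.
\end{proof}

\begin{rep}{Theorem}{thm:hilb}
Formula \eqref{eq:hilb} holds for $G(m,p,n)$ with $p>1$ and $n\ge2$.
\end{rep}

\begin{proof}
Take traces of any $g\in G(m,1,n)$. Multiplication by $\eta_0$ preserves total degree and raises $\theta$-degree by one. The last assertion of Lemma~\ref{lem:filtration} therefore gives
\[ F_\cE=F_{B^{\otimes n}}+(F_{C^{\otimes n}}-F_{B^{\otimes n}})/t. \]
By Corollary~\ref{cor:sequence} and Lemma~\ref{lem:euler},
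\begin{equation}\label{eq:char}
\ch\cSR_G^k=\sD_\ell(F_\Omega-F_\cP)+\sD_{\ell-1}\Big(\frac{F_{B^{\otimes n}}-F_\cP}t+\frac{F_{C^{\otimes n}}-F_{B^{\otimes n}}}{t^2}\Big).
\end{equation}
For $g=1$ we have $F_\Omega=u_{0,1}^n$, $F_\cP=\Pi$, $F_{B^{\otimes n}}=u_{s,s+1}^n$ and $F_{C^{\otimes n}}=u_{s+1,s+1}^n$. The factor $q^k$ in \eqref{eq:hilb} converts $x$-degree to total degree.
\end{proof}

\begin{remark}
For $p=1$, equations \eqref{eq:red1} and \eqref{eq:iota} give $\cSR_G^k=\Omega[k,n-k]$. Hence $q^k\Hilb(\cSR_G^k;q)=\sD_{n-k}u_{0,1}^n$, which is another proof of the Hilbert series formulas of \cite{RW,Bh,BR}.
\end{remark}

\section{Bi-degree bounds for $G(m,p,n)$}\label{sec:bideg}

By Corollary~\ref{cor:sequence}, it is enough to find the top degree contributed by each box.

\begin{lemma}\label{lem:boxtop}
Let $M$ and $r$ be as in Lemma~\ref{lem:box}. Suppose that $M$ has $n'$ lattice factors and lowest total degree $\sigma$, and put $k'=n'-r$. If $k'<0$, or if $r=0$ and some factor is $L(a,a+m)$, then $M[k,r]=0$. Otherwise $M[k,r]$ has top total degree
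\begin{equation}\label{eq:boxtop}
\sigma+m(r+1)k'+m\binom{r+1}2-n',
\end{equation}
and its top component is one-dimensional.
\end{lemma}

\begin{proof}
The number of factors $T'_a$ is $k-k'$, so $M^k=0$ if $k'<0$. Let $k'\ge0$, and let the lattice factors be $L(a_i,b_i)$. By \eqref{eq:euler}, the Hilbert series of $M[k,r]$ in total degree is
\[ \frac{q^\sigma(Q;Q)_r}{(1-q)^{n'}}\sum_{j=0}^{k'}(-1)^jh_j(Q,\dots,Q^{r+1})\;[z^{k'-j}]\prod_i(1+q^{b_i-a_i}z). \]
If $r=0$, the sum is $\prod_i(q^{b_i-a_i}-Q)$, which vanishes when some $b_i=a_i+m$. In all remaining cases $b_i-a_i<m(r+1)$ for every $i$. The term $j=k'$ then has strictly larger degree than the others. This gives \eqref{eq:boxtop}, with leading coefficient $(-1)^{r+k'-n'}=1$.
\end{proof}

\begin{rep}{Theorem}{thm:bideg}
For $G=G(m,p,n)$ with $p>1$ and $n\ge2$, we have $\cSH_G^{i,k}\ne0$ if and only if $i\ge0$, $0\le k\le n$, and \eqref{eq:bideg} holds.
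\end{rep}

\begin{proof}
Since $\cSH_G^k$ is closed under partial derivatives, its $x$-degrees form an initial interval. So we need only find its top total degree. Put $\ell=n-k$ and
\[ N_k=m\binom n2+n(s-1)-m\binom k2=m\binom\ell2+mk\ell+n(s-1). \]
We maximize \eqref{eq:boxtop} within each type.

Type (II) contributes when $k<n$, with $r=\ell-1$, $n'=n-1$ and $k'=k$. We have $\sigma\le ns-1$, with equality only for $B^{\otimes(n-1)}\otimes T_{s-1}$. For this box \eqref{eq:boxtop} equals $N_k$.

Type (III) contributes when $0<k<n$, with $r=\ell-1$, $n'=n-2$ and $k'=k-1$. We have $\sigma\le2s+(n-2)(s+1)$, with equality only for $C^{\otimes(n-2)}\otimes T_s\otimes T'_s$. For this box \eqref{eq:boxtop} equals $N_k+n-m\ell$. Neither $B$ nor $C$ has the form $L(a,a+m)$, so both of these maxima are attained.

For type (I) we have $r=\ell$. A box with one-dimensional factors $T'_{a_1},\dots,T'_{a_b}$ requires $b\le k$, and then \eqref{eq:boxtop} equals
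\[ N_k+n(m-s)+\sum_{j=1}^b\big(a_j+1-m(\ell+1)\big). \]
Each summand is at most $0$.

Suppose that $s\ge2$, so $m\ge s+2$. The best box with $b=1$ has $a_1=s-1$, and no box with $b\ge2$ does better. The maximum is $N_k+(k-1)m-(n-1)s$, and it is attained because $s+1<m$.

Suppose that $s=1$. Then $b\ge2$, and the maximum is $N_k+(2k-n-2)m-n+4$, at $b=2$. It is attained unless possibly $m=2$ and $\ell=0$. In that case every summand is $0$, and the same value is attained by $(T'_1)^{\otimes n}$.

The top total degree is therefore $N_k+\gamma_k$.
\end{proof}

\begin{remark}
For $p=m$ and $k=n$, the top $x$-degree is $(n-2)(m-2)$. This can be seen directly, since $\cSR_G^n$ is the quotient of $\bC[x_1,\dots,x_n]$ by the $x_i^{m-1}$ and the $x_1\cdots\widehat{x_i}\cdots x_n$. For $m\ge4$ it is smaller than the value stated in \cite[\S3]{SW2}.
\end{remark}

\begin{rep}{Corollary}{cor:D}
The top $x$-degree of $\cSH_{\fD_n}^k$ is \eqref{eq:exponents}, and the component in this degree is $\det$-isotypic.
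\end{rep}

\begin{proof}
Here $m=2$ and $s=1$, and the last entry of \eqref{eq:gamma} is $4k-3n$. Hence $\gamma_k=\max(0,2k-n)$, and the top $x$-degree is $\deg\Delta_G-k^2+\gamma_k$. The exponents are $1,3,\dots,2n-3$ and $n-1$, so $e_1+\dots+e_k=k^2-\gamma_k$. This proves \eqref{eq:exponents}.

If $k<n$, then $4k-3n<\gamma_k$, so only the two maximizing boxes of types (II) and (III) can reach the top degree. By Lemma~\ref{lem:boxtop}, the top component has dimension $2$ if $2k=n$, and $1$ otherwise. If $k=n$, only $(T_1')^{\otimes n}$ contributes and the dimension is $1$. The $\det$-isotypic basis recalled in Section~\ref{sec:background} has at least this many elements in the top degree, since $e_k=e_{k+1}$ when $2k=n$.
\end{proof}

\section{The type $D$ Coxeter complex}\label{sec:faces}

Throughout this section $m=2$ and $s=1$. For $j\ge1$, let $X_j$ be the permutation character of $G(2,1,n)$ on the points of $\mathbb Z^n$ whose coordinates all have absolute value less than $j$. Let $X_j^0$ and $X_j^1$ be the characters on the subsets with no zero coordinate and with exactly one zero coordinate.

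\begin{lemma}\label{lem:traces}
Let $g\in G(2,1,n)$ and $j\ge1$. At $t=Q^j$, the functions $F_\Omega$, $F_\cP$, $F_{B^{\otimes n}}$ and $F_{C^{\otimes n}}$ are polynomials in $q$. At $q=1$ we have
\[ F_\Omega=\det(g)X_j(g),\quad F_\cP=\det(g)(X_j^0+X_j^1)(g),\quad F_{C^{\otimes n}}=\det(g)X_{j+1}^0(g). \]
\end{lemma}

\begin{proof}
A monomial contributes to the trace of $g$ only if, on each cycle of $g$, its exponents are constant and it contains all or none of the $\lambda_i$. A cycle of length $l$ and sign $\varepsilon$ therefore contributes to $F_{L(a,b)^{\otimes n}}(q^{2j})$ the factor
\[ (-1)^{l-1}\frac{(\varepsilon q^l)^b-(\varepsilon q^l)^aq^{2jl}}{1-\varepsilon q^l}=(-1)^{l-1}\sum_{c=b}^{a+2j-1}(\varepsilon q^l)^c. \]
The determinant of the cycle is $(-1)^{l-1}\varepsilon$. Set $q=1$ and divide by it. For the lattices $L(0,1)$, $A$ and $C$, the results are $2j-1$, $2j-2$ and $2j$ when $\varepsilon=1$, and $1$, $0$ and $0$ when $\varepsilon=-1$. These are the contributions of the cycle to $X_j$, $X_j^0$ and $X_{j+1}^0$.

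Finally, $\cP/A^{\otimes n}$ is the direct sum over $i$ of the boxes with $T_1'$ in position $i$ and $A$ elsewhere. Only the cycles $\{i\}$ of length one contribute to its trace, and on such a cycle $g$ multiplies $x_i\lambda_i$ by $\varepsilon$. This gives $\det(g)X_j^1(g)$.
\end{proof}

\begin{rep}{Theorem}{thm:faces}
For $n\ge2$ and $0\le k\le n$, the isomorphism \eqref{eq:faces} holds.
\end{rep}

\begin{proof}
Put $\ell=n-k$ and set $q=1$ in \eqref{eq:char}. The terms $F_{B^{\otimes n}}$ cancel. By Lemma~\ref{lem:traces}, the character of $\cSR_{\fD_n}^k\otimes\det$ is
\[ \delta^\ell(X_j-X_j^0-X_j^1)+\delta^{\ell-1}(X_{j+1}^0-X_j^0-X_j^1)=\delta^\ell X-\delta^\ell X^1-\delta^{\ell-1}X^1. \]
For $\ell=0$ this uses $X_1^0=0$.

By inclusion--exclusion, $\delta^rX$ is the permutation character on the integer points whose set of non-zero absolute values is exactly $\{1,\dots,r\}$. Each $r$-dimensional face of the type $B$ arrangement contains exactly one such point. So $\delta^rX$ is the character of the set $\cF_r^B$ of these faces. In the same way, $\delta^rX^1$ is the character of the subset $\cF_r^1$ of faces with exactly one zero coordinate. It remains to give a bijection of $\fD_n$-sets
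\begin{equation}\label{eq:bijection}
\cF_\ell^B\setminus\cF_\ell^1\ \cong\ \cF_\ell^D\sqcup\cF_{\ell-1}^1.
\end{equation}

The relative order of $|x_1|,\dots,|x_n|$ is constant on each face of type $D$. If the minimum is attained at least twice, the face is also a face of type $B$, and it does not have exactly one zero coordinate. Otherwise the minimum is attained at a single $x_i$. The hyperplane $x_i=0$ then cuts the $\ell$-dimensional face into an element of $\cF_{\ell-1}^1$ and two halves in $\cF_\ell^B\setminus\cF_\ell^1$. Every element of $\cF_{\ell-1}^1$ arises once in this way.

The two halves have no zero coordinate. One has an even number of negative coordinates and the other an odd number, and $\fD_n$ preserves this parity. Send each uncut face to itself, each even half to the type $D$ face containing it, and each odd half to the corresponding element of $\cF_{\ell-1}^1$. This is \eqref{eq:bijection}.
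\end{proof}

\begin{thebibliography}{99}

\bibitem{ACKMR} R.~Angarone, P.~Commins, T.~Karn, S.~Murai and B.~Rhoades, \emph{Superspace coinvariants and hyperplane arrangements}, arXiv:2404.17919.

\bibitem{Bh} S.~Bhattacharya, \emph{The superspace coinvariant ring of type B}, arXiv:2505.24122.

\bibitem{BCJLR} S.~Bhattacharya, S.~Corteel, Y.~Jiang, J.~Lentfer and B.~Rhoades, \emph{The bigraded Frobenius series of the wreath product superspace coinvariant rings}, arXiv:2610.38875.

\bibitem{BR} S.~Bhattacharya and B.~Rhoades, \emph{Superspace coinvariants for wreath products}, arXiv:2606.30977.

\bibitem{DO} C.~F. Dunkl and E.~M. Opdam, \emph{Dunkl operators for complex reflection groups}, Proc. London Math. Soc. \textbf{86} (2003), 70--108.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem{Leb} K.~Lebelt, \emph{Freie Aufl\"osungen \"au\ss erer Potenzen}, Manuscripta Math. \textbf{21} (1977), 341--355.

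\bibitem{MRW} S.~Murai, B.~Rhoades and A.~Wilson, \emph{A proof of the Fields Conjectures}, preprint, 2025.

\bibitem{RW} B.~Rhoades and A.~T. Wilson, \emph{The Hilbert series of the superspace coinvariant ring}, Forum Math. Pi \textbf{12} (2024), e16.

\bibitem{Sol} L.~Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. \textbf{22} (1963), 57--64.

\bibitem{St} R.~Steinberg, \emph{Differential equations invariant under finite reflection groups}, Trans. Amer. Math. Soc. \textbf{112} (1964), 392--400.

\bibitem{SW1} J.~P. Swanson and N.~R. Wallach, \emph{Harmonic differential forms for pseudo-reflection groups I. Semi-invariants}, J. Combin. Theory Ser. A \textbf{182} (2021), 105474.

\bibitem{SW2} J.~P. Swanson and N.~R. Wallach, \emph{Harmonic differential forms for pseudo-reflection groups II. Bi-degree bounds}, Combinatorial Theory \textbf{3} (2023). We cite the September 2021 version, arXiv:2109.03407.

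\end{thebibliography}

\end{document}
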